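\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aver}[1]{\frac{1}{|#1|}\int_{#1}}

\title[Sobolev algebras: the sharp range]{Sobolev algebras through oscillation estimates: the sharp range}
\author{Claude}
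\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL$ generate a symmetric submarkovian semigroup, and let $1<p<\infty$ and $0<\alpha<2$. We determine the critical order $\alpha$ for the Leibniz rule in the seminorm $\|\cL^{\alpha/2}f\|_p$: it is twice the regularity exponent of the semigroup in $L^{2p}$. It follows that the bounded Sobolev functions form an algebra whenever $\alpha<2/p$, without volume doubling, heat kernel bounds or locality. A gradient bound for the semigroup in $L^{p_0}$ extends this to $\alpha<p_0/p$. On doubling spaces with Gaussian upper bounds, H\"older regularity of order $\eta$ extends it further to $\alpha<2\eta+(1-\eta)p_0/p$. These results improve theorems of Bernicot, Coulhon and Frey and of Bernicot and Frey. Examples show that each of the three bounds is attained. In particular, the Leibniz rule holds for all semigroups exactly when $\alpha<2/p$ or $(\alpha,p)=(1,2)$.
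\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of products in Bessel potential spaces began with Strichartz \cite{Str}, who showed that $L^p_\alpha(\R^n)$ is closed under multiplication when $\alpha p>n$. For bounded functions the restriction on $\alpha p$ was removed by Kato and Ponce \cite{KP}, and Gulisashvili and Kon \cite{GK} treated the homogeneous spaces. The underlying estimate is
\begin{equation}\label{leibniz}
\|\cL^{\alpha/2}(fg)\|_p\lesssim\|\cL^{\alpha/2}f\|_p\|g\|_\infty+\|f\|_\infty\|\cL^{\alpha/2}g\|_p ,
\end{equation}
where $\cL$ is the non-negative Laplacian. It is a basic tool for semilinear equations, and one would like to know for which other operators it is true.

Coulhon, Russ and Tardivel-Nachef \cite{CRT} proved \eqref{leibniz} on Lie groups of polynomial growth and, for $\alpha<1$, on manifolds with non-negative Ricci curvature. Badr, Bernicot and Russ \cite{BBR} worked under Poincar\'e inequalities and Riesz transform bounds. Bernicot, Coulhon and Frey \cite[Theorem 1.5]{BCF} then considered doubling Dirichlet spaces with a Gaussian upper bound for the heat kernel. They obtained \eqref{leibniz} for $p\le2$ and $\alpha<1$, and for $p>2$ in ranges of $\alpha<1$ that depend on the regularity of the semigroup. Under the same standing assumptions, Bernicot and Frey \cite{BF} reached $\alpha<\min(1,p_0/p)$ when the gradient of the semigroup is bounded in $L^{p_0}$. In the other direction, for every $\alpha\in(1,2)$ and $p>2/\alpha$, Coulhon and Rogers \cite{CR} found a fractal on which the algebra property fails. Their examples satisfy no Gaussian bound.

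The purpose of this paper is to find the critical value of $\alpha$ for every symmetric submarkovian semigroup and every $p$. This is Theorem \ref{thm:threshold}. From it we deduce Theorem \ref{thm:ranges}, which enlarges all the ranges just mentioned and removes the standing assumptions from the first two parts of \cite[Theorem 1.5]{BCF}. Theorem \ref{thm:sharp} shows that the new ranges are sharp.

\subsection{The Dirichlet form setting}

By a \emph{Dirichlet space} $(M,\mu,\cE)$ we mean a locally compact separable metrisable space $M$, a Radon measure $\mu$ of full support, and a symmetric Dirichlet form $\cE$ on $L^2(M,\mu)$ with domain $\cF$; see \cite{FOT}. The form need not be local, regular or conservative. We denote its non-negative generator by $\cL$, the domain of $\cL$ by $\cD$, and we put $P_t=e^{-t\cL}$. Functions are real-valued, $|E|=\mu(E)$, and $p'$ is the exponent conjugate to $p$. The symbols $\lesssim$ and $\simeq$ hide constants that do not depend on the functions, times and balls involved.

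Our test functions are
\[
\cS=\{\phi\in\cD:\ \phi,\cL\phi\in L^1\cap L^\infty\}.
\]
For $\phi\in\cS$ and $0<\alpha<2$ one has
\begin{equation}\label{frac}
\cL^{\alpha/2}\phi=c_\alpha\int_0^\infty(\phi-P_t\phi)\,\frac{dt}{t^{1+\alpha/2}}\in L^1\cap L^\infty,
\qquad c_\alpha=\frac{\alpha/2}{\Gamma(1-\alpha/2)}.
\end{equation}
A non-constant bounded harmonic function would violate \eqref{leibniz}, so some decay at infinity has to be imposed. Let $L^\infty_0$ be the algebra of those $f\in L^\infty$ for which $|\{|f|>\delta\}|<\infty$ for all $\delta>0$. Let $\cA^p_\alpha$ be the set of $f\in L^\infty_0$ for which there is $h\in L^p$ with
\[
\langle f,\cL^{\alpha/2}\phi\rangle=\langle h,\phi\rangle,\qquad\forall\,\phi\in\cS .
\]
We then write $\cL^{\alpha/2}f=h$ and $\|f\|_{p,\alpha}=\|h\|_p$.

\begin{definition}
Let $p\in(1,\infty)$ and $\alpha\in(0,2)$. Property $A(\alpha,p)$ means that $\cA^p_\alpha$ is closed under pointwise products and that \eqref{leibniz} holds for all $f,g\in\cA^p_\alpha$.
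\end{definition}

This property passes to the intersection of $\cA^p_\alpha$ with any subalgebra of $L^\infty_0$, for instance $L^p\cap L^\infty$, $\mathcal C_0(M)$ or $\mathcal C_0(M)\cap\cF$. It then passes to the completions for $\|\cdot\|_{p,\alpha}+\|\cdot\|_\infty$. It therefore implies the property of the same name for the space $\dot L^p_\alpha\cap L^\infty$ of \cite{BCF}, in the form made precise in \cite[Section 1.2]{BF}. The counterexamples of Section \ref{sec:sharp} use only compactly supported continuous functions in $\cS$, so they apply to either definition.

We call $(M,\mu,\cE)$ a \emph{diffusion space} if $\cE$ is regular, strongly local, and has a ``carr\'e du champ'', which we denote by $|\nabla f|^2$. In that case
\begin{equation}\label{carre}
2\cE(f,f\phi)-\cE(f^2,\phi)=2\int_M\phi\,|\nabla f|^2\,d\mu,\qquad\forall\,f,\phi\in\cF\cap L^\infty .
\end{equation}

\subsection{Heat kernel and oscillation estimates}

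We first recall the hypotheses used in \cite{BCF}. On a diffusion space, the gradient bound of \cite{ACDH} reads
\begin{equation}\tag{$G_q$}
\||\nabla P_tk|\|_q\lesssim t^{-1/2}\|k\|_q,\qquad\forall\,t>0 .
\end{equation}
It is always true for $q=2$. A diffusion space is \emph{doubling} if its intrinsic distance $d$ is a complete metric defining the topology and if, for some $\nu>0$, the volume $V(x,r)=|B(x,r)|$ satisfies
\begin{equation}\tag{$V\!D_\nu$}\label{VD}
V(x,R)\lesssim(R/r)^\nu V(x,r),\qquad\forall\,x\in M,\ 0<r\le R .
\end{equation}
Such a space is conservative. The heat kernel estimate
\begin{equation}\tag{$DU\!E$}\label{DUE}
p_t(x,y)\lesssim\big(V(x,\sqrt t)\,V(y,\sqrt t)\big)^{-1/2}
\end{equation}
is then equivalent to
\begin{equation}\tag{$U\!E$}\label{UE}
p_t(x,y)\lesssim V(x,\sqrt t)^{-1}\exp\big(-c\,d^2(x,y)/t\big);
\end{equation}
see \cite[Section 1]{BCF} for references. For $\kappa\in(0,1)$, the De Giorgi property $(DG_{2,\kappa})$ asks that
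\[
\Big(\aver{B_r}|\nabla f|^2d\mu\Big)^{1/2}\lesssim\Big(\frac Rr\Big)^\kappa\Big[\Big(\aver{B_R}|\nabla f|^2d\mu\Big)^{1/2}+R\|\cL f\|_{L^\infty(B_R)}\Big]
\]
for $f\in\cD$ and concentric balls of radii $r\le R$. For $\eta\in(0,1]$, the H\"older property $(H^\eta)$ asks that, for every $\lambda\in(0,\eta)$,
\[
|P_sk(x)-P_sk(y)|\lesssim\big(d(x,y)/\sqrt s\big)^\lambda\|k\|_\infty\qquad\text{for a.e. }x,y .
\]
This is the $L^\infty$ version among the equivalent ones in \cite[Proposition 1.4]{BCF}.

The quantity that decides $A(\alpha,p)$ involves neither a distance nor a gradient. On any Dirichlet space, define the \emph{oscillation} of $f$ at time $t$ by
\[
\Omega_tf=\big(P_t(f^2)-2fP_tf+f^2\big)^{1/2}.
\]
For a conservative semigroup with a kernel, $(\Omega_tf)^2(x)=\int|f(y)-f(x)|^2p_t(x,y)\,d\mu(y)$.

\begin{definition}
For $q\in[2,\infty]$ and $\beta\in[0,1]$, consider the condition
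\begin{equation}\tag{$O_q^\beta$}
\|\Omega_t(P_sk)\|_q\lesssim(t/s)^{\beta/2}\|k\|_q,\qquad\forall\,0<t\le s,\ k\in L^1\cap L^\infty .
\end{equation}
It always holds for $\beta=0$. The \emph{regularity exponent} $\sigma(q)$ is the supremum of the $\beta\in[0,1]$ for which it holds.
\end{definition}

Similar smoothing conditions, with an inner $L^q$ mean in place of our $L^2$ mean, appear in the work of Alonso-Ruiz et al.\ on Besov classes \cite{AB}.

\subsection{Main results}

Throughout, $p\in(1,\infty)$ and $\alpha\in(0,2)$.

\begin{theorem}\label{thm:threshold}
On every Dirichlet space, $A(\alpha,p)$ holds if $\alpha<2\sigma(2p)$ and fails if $\alpha>2\sigma(2p)$.
\end{theorem}

\begin{theorem}\label{thm:ranges}
Let $p_0\in[2,\infty)$ and $\eta\in(0,1]$.
\begin{itemize}
\item[(a)] On every Dirichlet space, $A(\alpha,p)$ holds for $\alpha<2/p$, with a constant depending only on $\alpha$ and $p$.
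\item[(b)] On a diffusion space satisfying $(G_{p_0})$, $A(\alpha,p)$ holds for $\alpha<p_0/p$.
\item[(c)] Consider a doubling diffusion space satisfying \eqref{VD}, \eqref{DUE} and $(G_{p_0})$. Assume that $(H^\eta)$ holds, or that $(DG_{2,\kappa})$ holds and $\eta=1-\kappa$, or that $\eta=1-\nu/p_0$. Then $A(\alpha,p)$ holds for
\[
\alpha<2\eta+(1-\eta)\frac{p_0}p .
\]
\item[(d)] On a doubling diffusion space satisfying \eqref{DUE} and $(H^\eta)$, $A(\alpha,p)$ holds for $\alpha<2\eta+2(1-\eta)/p$.
\end{itemize}
\end{theorem}

Statement (d) is the case $p_0=2$ of (c). Since $(G_\infty)$ implies $(G_{p_0})$ for all finite $p_0\ge2$, it gives every $\alpha<2$ by (b). The following table compares the upper bounds for $\alpha$. Every entry of the middle column requires doubling and \eqref{DUE}, while the first two entries of the last column require neither.
\begin{center}
\renewcommand{\arraystretch}{1.3}\small
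\begin{tabular}{l|l|l}
Hypothesis & \cite{BCF}, \cite{BF} & Theorem \ref{thm:ranges}\\\hline
none & $\min(1,\frac2p)$ & $\frac2p$\\
$(G_{p_0})$ & $\min(1,\frac{p_0}p)$ & $\min(2,\frac{p_0}p)$\\
$(G_{p_0})$, $\eta=1-\frac\nu{p_0}>0$ & $\min(1,\eta+(1-\eta)\frac{p_0}p)$ & $\min(2,2\eta+(1-\eta)\frac{p_0}p)$\\
$(G_{p_0})$, $(DG_{2,1-\eta})$ & $\min(1,\eta+(1-\eta)\frac{p_0}p)$ & $\min(2,2\eta+(1-\eta)\frac{p_0}p)$\\
$(H^\eta)$ & $\eta$ & $2\eta+(1-\eta)\frac2p$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(e)] There is a smooth weight $w>0$ such that $(\R,w\,dx)$ is doubling, satisfies \eqref{DUE}, and has property $A(\alpha,p)$ if and only if $\alpha<2/p$ or $(\alpha,p)=(1,2)$. These are exactly the pairs for which $A(\alpha,p)$ holds on every Dirichlet space.
\item[(f)] Let $n>2$ be real. The space $(\R,(1+|x|)^{n-1}dx)$ satisfies $(G_{p_0})$ for $2\le p_0<n$, and has property $A(\alpha,p)$ if and only if $\alpha<n/p$.
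\item[(g)] Let $n\ge3$ be an integer and $\eta\in(0,1)$. There is an $n$-dimensional cone that is doubling, satisfies \eqref{DUE}, $(H^\eta)$, and $(G_{p_0})$ for $2\le p_0<n/(1-\eta)$, and has property $A(\alpha,p)$ if and only if $\alpha<2\eta+n/p$.
\end{itemize}
\end{theorem}

The two halves of Theorem \ref{thm:threshold} are proved in Sections \ref{sec:suff} and \ref{sec:nec}, Theorem \ref{thm:ranges} in Section \ref{sec:lower}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Section \ref{sec:chain} contains a chain rule.

\begin{rem}
Theorem \ref{thm:threshold} leaves the case $\alpha=2\sigma(2p)$ undecided. By (e), both behaviours occur there, even on a single space. Also, our proofs use the positivity of $P_t$. Unlike those of \cite{BCF,BF}, they do not extend to elliptic operators with complex coefficients.
\end{rem}

\begin{example}
By (a), $A(1,p)$ holds for $1<p<2$ on every complete Riemannian manifold. The usual route to $A(1,p)$ is the equivalence $\||\nabla f|\|_p\simeq\|\cL^{1/2}f\|_p$. For $p<2$, the inequality $\lesssim$ was recently proved on all complete manifolds \cite{CJLL} (see \cite{CDLY} for a result with $p>2$), but the reverse inequality can fail \cite{CCFR}. So that route is not available in general.
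\end{example}

\begin{example}\label{ex:sum}
On the connected sum $\R^n\sharp\R^n$, $n\ge3$, property $A(\alpha,p)$ holds if and only if $\alpha<n/p$; see Section \ref{sec:line}. The range obtained in \cite{BCF} is $\alpha<\min(1,n/p)$.
\end{example}

\begin{example}
If $\eta\ge1/2$ in (d), then $A(\alpha,p)$ holds for all $\alpha\le1$ and all $p$. This applies to the cones in (g) with $\eta\ge1/2$, on which the Riesz transform is unbounded for large $p$.
\end{example}

The idea of using a ``carr\'e du champ'' identity for this problem is due to Bernicot and Frey \cite{BF}, who apply the identity for $\cL$ inside a paraproduct decomposition. We apply instead the identity for $\cL^{\alpha/2}$, which is familiar from C\'ordoba and C\'ordoba \cite{CC} (see \cite{CG} for manifolds). It reduces $A(\alpha,p)$ to an $L^{2p}$ bound for a Strichartz-type functional of order $\alpha/2$, which explains both factors $2$ in $2\sigma(2p)$. To prove this bound without geometry, we use the principle that interpolation with $L^\infty$ improves the summability over scales. In $\R^n$ this principle is due to Oru, and Brezis and Mironescu \cite{BM} used it for products and compositions. We implement it by Hedberg's splitting argument \cite{He}, and no square function estimate is needed.

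\section{Preliminaries and toolbox}

In Sections 2 to 5, $(M,\mu,\cE)$ is an arbitrary Dirichlet space. The operators $P_t$ are contractions on every $L^r$, strongly continuous in $t$ if $r<\infty$. We use two theorems of Stein \cite[Chapter III]{Ste} (see also \cite{Co}). For $1<r<\infty$, with constants depending only on $r$,
\begin{equation}\label{stein}
\|t\cL P_tk\|_r\lesssim\|k\|_r,\qquad\|k^*\|_r\lesssim\|k\|_r,\quad\text{where }k^*=\sup_{t>0}P_t|k| .
\end{equation}
The first of them gives
\begin{equation}\label{analytic}
\|(I-P_t)P_sk\|_r\lesssim\min(1,t/s)\|k\|_r .
\end{equation}
Functions of $(t,x)$ are always taken jointly measurable.

\subsection{Fractional powers}

Put $J_\delta=\delta^{-1}\int_0^\delta P_s\,ds$. If $k\in L^1\cap L^\infty$, then $J_\delta k\in\cS$, and $J_\delta k\to k$ in $L^r$ for every $r<\infty$ as $\delta\to0$. So an element of $L^p+L^\infty$ is determined by its pairings with $\cS$. For $f\in L^\infty_0$ and $\eps>0$, set
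\[
\Lambda_\eps f=c_\alpha\int_\eps^\infty(f-P_tf)\,\frac{dt}{t^{1+\alpha/2}} .
\]
The next lemma is the semigroup form of classical facts about Marchaud derivatives \cite{SKM}.

\begin{lemma}\label{lem:frac}
Let $f\in L^\infty_0$. Then $f\in\cA^p_\alpha$ if and only if $\Lambda_\eps f$ converges in $L^p$ as $\eps\to0$. In that case the limit is $h=\cL^{\alpha/2}f$, and for every $t>0$
\begin{equation}\label{pointwise}
|f-P_tf|\le\frac{2}{\Gamma(1+\alpha/2)}\,t^{\alpha/2}h^*\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Write $a=\alpha/2$. For $\phi\in\cS$, \eqref{frac} gives $\langle\Lambda_\eps f,\phi\rangle=\langle f,\Lambda_\eps\phi\rangle\to\langle f,\cL^a\phi\rangle$. This proves the ``if'' part.

Now let $f\in\cA^p_\alpha$. If $\theta\in L^1(0,\infty)$ has Laplace transform $\hat\theta$, the operator $\hat\theta(\cL)=\int_0^\infty\theta(s)P_s\,ds$ preserves $\cS$. Hence
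\begin{equation}\label{transfer}
\langle f,\cL^a\hat\theta(\cL)\phi\rangle=\langle\hat\theta(\cL)h,\phi\rangle,\qquad\forall\,\phi\in\cS .
\end{equation}
The function $\theta(s)=\big(s^{a-1}-(s-t)^{a-1}\one_{s>t}\big)/\Gamma(a)$ satisfies $\lambda^a\hat\theta(\lambda)=1-e^{-t\lambda}$ and $\|\theta\|_1=2t^a/\Gamma(1+a)$. So \eqref{transfer} gives $f-P_tf=\hat\theta(\cL)h$, and \eqref{pointwise} follows.

Next consider the integrable function
\[
\rho(s)=\frac{c_\alpha}{\Gamma(1+a)}\,\frac{s^a-(s-1)_+^a}{s},\qquad\text{for which}\qquad
\hat\rho(\lambda)=c_\alpha\int_\lambda^\infty\frac{1-e^{-u}}{u^{1+a}}\,du .
\]
(Both sides of the last formula have the same derivative and vanish at infinity.) Then $\int\rho=1$ and $\cL^a\hat\rho(\eps\cL)\phi=\Lambda_\eps\phi$. By \eqref{transfer}, $\Lambda_\eps f=\int_0^\infty\rho(s)P_{\eps s}h\,ds$, which tends to $h$ in $L^p$.
\end{proof}

\subsection{Oscillations}

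Since $M$ is a standard Borel space, $P_t$ is given by a kernel $\pi_t(x,dy)$ of mass at most one. We put the missing mass at an extra absorbing point, at which all functions are given the value $0$. Then $\pi_t(x,\cdot)$ is a probability measure, and for $f\in L^2+L^\infty$
\begin{equation}\label{kernel}
(\Omega_tf)^2(x)=\int|f(y)-f(x)|^2\,\pi_t(x,dy)\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:osc}
Let $s,t>0$.
\begin{itemize}
\item[(i)] $\Omega_t$ is sublinear, and $\|\Omega_tf\|_q\le2\|f\|_q$ for $2\le q\le\infty$.
\item[(ii)] $\|\Omega_t(P_sk)\|_2\le(t/s)^{1/2}\|k\|_2$ for $k\in L^2$.
\item[(iii)] If $f\in L^\infty_0$, then $\Omega_t(P_{2^Ns}f)\to0$ a.e.\ as $N\to\infty$.
\item[(iv)] If $f\in L^\infty$ and $0<r<t$, then $(\Omega_tf)^2\le2(\Omega_rf)^2+2P_r\big((\Omega_{t-r}f)^2\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Formula \eqref{kernel} gives sublinearity and $\Omega_tf\le(P_t(f^2))^{1/2}+|f|$, whence (i). For $u=P_sk$ we have $\int P_t(u^2)\,d\mu\le\int u^2d\mu$, so
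\[
\|\Omega_tu\|_2^2\le2\langle u-P_tu,u\rangle\le2t\sup_{\lambda\ge0}\big(\lambda e^{-2s\lambda}\big)\|k\|_2^2 .
\]
This proves (ii). For (iii), given $\delta>0$, write $f=f_1+f_2$ with $\|f_1\|_\infty\le\delta$ and $f_2\in L^2$. The contribution of $f_1$ is at most $2\delta$. That of $f_2$ tends to $0$ a.e., because $\sum_N\|\Omega_t(P_{2^Ns}f_2)\|_2^2<\infty$ by (ii). For (iv), integrate
\[
|f(z)-f(x)|^2\le2|f(y)-f(x)|^2+2|f(z)-f(y)|^2
\]
against $\pi_{t-r}(y,dz)\,\pi_r(x,dy)$, expand the square on the left, and use $P_rP_{t-r}=P_t$.
\end{proof}

By (i) and density, $(O^\beta_q)$ extends to all $k\in L^q$ when $q<\infty$.

\begin{lemma}\label{lem:interp}
The set of pairs $(1/q,\beta)$ for which $(O^\beta_q)$ holds is convex. Consequently $\sigma(q)$ is a concave function of $1/q\in[0,1/2]$, and it is continuous for $2<q<\infty$. Moreover $(O_q^{2/q})$ always holds, with an absolute constant.
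\end{lemma}

\begin{proof}
Fix $t\le s$ and $k_0\in L^1\cap L^\infty$. With $u=P_sk_0$, put $\xi(x,y)=(u(y)-u(x))/\Omega_tu(x)$, and $\xi=0$ where the denominator vanishes. The linear operator
\[
Tk(x)=\int\big(P_sk(y)-P_sk(x)\big)\,\xi(x,y)\,\pi_t(x,dy)
\]
satisfies $|Tk|\le\Omega_t(P_sk)$, with equality for $k=k_0$. The Riesz--Thorin theorem applied to $T$ gives the convexity. The last assertion follows by interpolating Lemma \ref{lem:osc}\,(ii) with the case $q=\infty$ of Lemma \ref{lem:osc}\,(i).
\end{proof}

\section{Product decomposition}

For $f\in L^\infty_0$, define the quadratic functional
\[
\cQ_\alpha f=c_\alpha\int_0^\infty(\Omega_tf)^2\,\frac{dt}{t^{1+\alpha/2}} .
\]

\begin{proposition}\label{prop:product}
Let $f\in\cA^p_\alpha$. Then $f^2\in\cA^p_\alpha$ if and only if $\cQ_\alpha f\in L^p$, and in that case
\begin{equation}\label{product}
\cL^{\alpha/2}(f^2)=2f\cL^{\alpha/2}f-\cQ_\alpha f .
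\end{equation}
Property $A(\alpha,p)$ is equivalent to
\begin{equation}\label{Qbound}
\|\cQ_\alpha f\|_p\lesssim\|f\|_\infty\|f\|_{p,\alpha},\qquad\forall\,f\in\cA^p_\alpha .
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $\Omega_t$, we have $(I-P_t)(f^2)=2f(I-P_t)f-(\Omega_tf)^2$. Therefore
\[
\Lambda_\eps(f^2)=2f\Lambda_\eps f-c_\alpha\int_\eps^\infty(\Omega_tf)^2\,\frac{dt}{t^{1+\alpha/2}} .
\]
The subtracted term increases to $\cQ_\alpha f$ as $\eps\to0$, so it converges in $L^p$ exactly when $\cQ_\alpha f\in L^p$. Lemma \ref{lem:frac} gives the first assertion and \eqref{product}.

By \eqref{product}, $A(\alpha,p)$ implies \eqref{Qbound}. Conversely, \eqref{Qbound} gives $f^2\in\cA^p_\alpha$ and $\|f^2\|_{p,\alpha}\lesssim\|f\|_\infty\|f\|_{p,\alpha}$. To deduce \eqref{leibniz}, normalise $\|f\|_\infty=\|g\|_\infty=1$ and write $4fg=(f+g)^2-(f-g)^2$.
\end{proof}

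\begin{rem}\label{rem:12}
For $(\alpha,p)=(1,2)$, inequality \eqref{leibniz} on the algebra $\cF\cap L^\infty$ is classical \cite[Theorem 1.4.2]{FOT}. It extends to $\cA^2_1$ as follows. Given $f\in\cA^2_1$, put $f_N=f-P_{2^N}f$, so that $\cL^{1/2}f_N=(I-P_{2^N})\cL^{1/2}f$. By \eqref{pointwise} we have $f_N\in L^2$. Since $\Lambda_\eps f_N$ converges in $L^2$, the spectral theorem gives $f_N\in\cF$. Hence $\|\cQ_1f_N\|_2\lesssim\|f\|_\infty\|f\|_{2,1}$ by \eqref{product}. Lemma \ref{lem:osc}\,(iii) and Fatou's lemma now give \eqref{Qbound}. So $A(1,2)$ holds on every Dirichlet space.
\end{rem}

\section{The case $\alpha<2\sigma(2p)$}\label{sec:suff}

If $\alpha<2\sigma(2p)$, the continuity of $\sigma$ gives $q\sigma(q)>\alpha p$ for $q$ slightly smaller than $2p$. The first half of Theorem \ref{thm:threshold} is therefore a consequence of the following result.

\begin{theorem}\label{thm:suff}
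Assume $(O^\beta_q)$ for some $q$ and $\beta$ with $\max(p,2)<q<2p$ and $\beta q>\alpha p$. Then $A(\alpha,p)$ holds, with a constant depending only on $\alpha,p,\beta,q$ and the constant in $(O_q^\beta)$.
\end{theorem}

\begin{proof}
We prove \eqref{Qbound}. Let $f\in\cA^p_\alpha$; by homogeneity we may assume $\|f\|_\infty=1$. Put $a=\alpha/2$, $h=\cL^af$ and $d_t=f-P_tf$.

\smallskip\noindent\emph{Step 1: the differences $d_t$.}
By \eqref{pointwise}, $|d_t|\lesssim\min(1,t^ah^*)$. In particular $d_t\in L^q$. Since $q>p$, the substitution $u=t^ah^*(x)$ gives, for a.e.\ $x$,
\[
\int_0^\infty|d_t(x)|^q\,\frac{dt}{t^{1+ap}}\lesssim h^*(x)^p\int_0^\infty\min(1,u)^q\,\frac{du}{u^{1+p}}\lesssim h^*(x)^p .
\]
Integrating in $x$ and using \eqref{stein}, we obtain
\begin{equation}\label{step1}
\int_0^\infty\|d_t\|_q^q\,\frac{dt}{t^{1+ap}}\lesssim\|h\|_p^p .
\end{equation}

\noindent\emph{Step 2: from differences to oscillations.}
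For every $N\ge1$,
\[
f=d_t+\sum_{j=0}^{N-1}P_{2^jt}\,d_{2^jt}+P_{2^Nt}f .
\]
Apply $\Omega_t$ and let $N\to\infty$. The last term disappears by Lemma \ref{lem:osc}\,(iii). Then Lemma \ref{lem:osc}\,(i) and $(O_q^\beta)$ give
\[
\|\Omega_tf\|_q\lesssim\sum_{j\ge0}2^{-j\beta/2}\|d_{2^jt}\|_q .
\]
Replacing $t$ by $2^jt$ in a function multiplies its norm in $L^q(t^{-1-ap}dt)$ by $2^{jap/q}$, and $ap/q<\beta/2$ by assumption. So Minkowski's inequality and \eqref{step1} yield
\begin{equation}\label{step2}
\int_MI\,d\mu\lesssim\|h\|_p^p,\qquad\text{where}\quad I(x)=\int_0^\infty(\Omega_tf(x))^q\,\frac{dt}{t^{1+ap}} .
\end{equation}

\noindent\emph{Step 3: a pointwise bound for $\cQ_\alpha f$.}
Let $\tau>0$. For $t<\tau$ write
\[
(\Omega_tf)^2\,t^{-a}=\big((\Omega_tf)^q\,t^{-ap}\big)^{2/q}\,t^{a(2p/q-1)} .
\]
The last exponent is positive because $q<2p$. We use H\"older's inequality for $dt/t$ on $(0,\tau)$, and the bound $\Omega_tf\le2$ on $(\tau,\infty)$. For a.e.\ $x$ and all $\tau$, this gives
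\[
\cQ_\alpha f(x)\lesssim I(x)^{2/q}\,\tau^{a(2p/q-1)}+\tau^{-a}.
\]
Choose $\tau^{-ap}=I(x)$, or let $\tau\to\infty$ if $I(x)=0$. We find $\cQ_\alpha f\lesssim I^{1/p}$. By \eqref{step2}, $\|\cQ_\alpha f\|_p\lesssim\|h\|_p$, which is \eqref{Qbound}.
\end{proof}

\section{The case $\alpha>2\sigma(2p)$}\label{sec:nec}

The second half of Theorem \ref{thm:threshold} is contained in the next statement.

\begin{theorem}\label{thm:nec}
If $A(\alpha,p)$ holds, then $(O_r^{\alpha p/r})$ holds for every $r\in(2p,\infty)$. Consequently $\alpha\le2\sigma(2p)$.
\end{theorem}

We first recover the oscillation at a single time from $\cQ_\alpha$.

\begin{lemma}\label{lem:single}
For $f\in L^\infty_0$ and $t>0$, one has $\|\Omega_tf\|_{2p}^2\lesssim t^{\alpha/2}\|\cQ_\alpha f\|_p$.
\end{lemma}

\begin{proof}
The function $W=t^{-1}\int_0^t(\Omega_rf)^2\,dr$ satisfies $W\le c_\alpha^{-1}t^{\alpha/2}\cQ_\alpha f$. Let $0\le\phi\in L^{p'}$. Pair Lemma \ref{lem:osc}\,(iv) with $\phi$, use the symmetry of $P_r$ and the bound $P_r\phi\le\phi^*$, and average over $r\in(0,t)$. By \eqref{stein},
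\[
\int_M\phi\,(\Omega_tf)^2\,d\mu\le2\int_M(\phi+\phi^*)\,W\,d\mu\lesssim\|\phi\|_{p'}\|W\|_p .
\]
The lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Fix $t\le s$, and put $q=2p$, $\delta=(t/s)^{\alpha/4}$ and $Tk=\Omega_t(P_sk)$. Let $k\in L^1\cap L^\infty$. By \eqref{analytic} and Lemma \ref{lem:frac}, $P_sk\in\cA^p_\alpha$ and $\|P_sk\|_{p,\alpha}\lesssim s^{-\alpha/2}\|k\|_p$. So Lemma \ref{lem:single} and \eqref{Qbound} give
\begin{equation}\label{restricted}
\|Tk\|_q\lesssim\delta\,\|k\|_\infty^{1/2}\|k\|_p^{1/2}.
\end{equation}
We now argue as in the Marcinkiewicz theorem. For $m\in\Z$ let $E_m=\{2^m\le|k|<2^{m+1}\}$. By \eqref{restricted}, $\|T(k\one_{E_m})\|_q\lesssim\delta\,2^m|E_m|^{1/q}$. By Lemma \ref{lem:osc}\,(i), for every $l\in\Z$,
\[
Tk\le2^{l+1}+\sum_{m\ge l}T(k\one_{E_m}),
\]
and the sum has finitely many non-zero terms. Chebyshev's inequality gives
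\[
|\{Tk>2^{l+2}\}|\lesssim\delta^q\,2^{-lq}\Big(\sum_{m\ge l}2^m|E_m|^{1/q}\Big)^q .
\]
Multiply by $2^{lr}$ and sum over $l$. Since $r>q$, Young's inequality on $\Z$ yields
\[
\|Tk\|_r^r\lesssim\delta^q\sum_l\Big(\sum_{m\ge l}2^{-(m-l)(r/q-1)}\big(2^{mr}|E_m|\big)^{1/q}\Big)^q\lesssim\delta^q\|k\|_r^r .
\]
As $\delta^{q/r}=(t/s)^{\alpha p/(2r)}$, this is $(O_r^{\alpha p/r})$. Letting $r\downarrow2p$ and using the continuity of $\sigma$, we get $\sigma(2p)\ge\alpha/2$.
\end{proof}

\section{Lower bounds for $\sigma$ under $(G_{p_0})$, $(DG_{2,\kappa})$ and $(H^\eta)$}\label{sec:lower}

Oscillations are linked to gradients by the following standard identity; see \cite{BGL}.

\begin{lemma}\label{lem:variance}
On a diffusion space, let $k\in L^1\cap L^\infty$ and $s,t>0$. Then
\[
\big(\Omega_t(P_sk)\big)^2=\big((I-P_t)P_sk\big)^2+2\int_0^tP_{t-r}\big(|\nabla P_{s+r}k|^2\big)\,dr .
\]
\end{lemma}

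\begin{proof}
Let $\phi\in\cS$, $u_r=P_{s+r}k$ and $\phi_r=P_{t-r}\phi$ for $0\le r\le t$. Both families are $C^1$ in $L^2$ and bounded in $L^\infty$. By \eqref{carre},
\[
\frac d{dr}\int_Mu_r^2\phi_r\,d\mu=-2\cE(u_r,u_r\phi_r)+\cE(u_r^2,\phi_r)=-2\int_M\phi_r|\nabla u_r|^2\,d\mu .
\]
Integrating in $r$ gives $P_t(u_0^2)-(P_tu_0)^2=2\int_0^tP_{t-r}(|\nabla u_r|^2)\,dr$. Now add $(u_0-P_tu_0)^2$ to both sides.
\end{proof}

\begin{proposition}\label{prop:G}
On a diffusion space, $(G_{p_0})$ with $2\le p_0<\infty$ implies $\sigma(p_0)=1$.
\end{proposition}

\begin{proof}
Take the $L^{p_0/2}$ norm in Lemma \ref{lem:variance}. For $t\le s$, \eqref{analytic} and $(G_{p_0})$ give
\[
\|\Omega_t(P_sk)\|_{p_0}^2\le\|(I-P_t)P_sk\|_{p_0}^2+2\int_0^t\||\nabla P_{s+r}k|\|_{p_0}^2\,dr\lesssim\frac ts\,\|k\|_{p_0}^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:infty}
Under the assumptions of Theorem \ref{thm:ranges}\,(c), one has $\sigma(\infty)\ge\eta$.
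\end{proposition}

\begin{proof}
Let $k\in L^1\cap L^\infty$ with $\|k\|_\infty\le1$, and let $t\le s$. Assume first $(H^\eta)$, and let $0<\lambda<\eta$. By conservativeness, \eqref{UE} and \eqref{VD},
\[
\big(\Omega_t(P_sk)\big)^2(x)\lesssim\int_M\Big(\frac{d^2(x,y)}s\Big)^\lambda p_t(x,y)\,d\mu(y)\lesssim(t/s)^\lambda .
\]
This is $(O^\lambda_\infty)$.

For the two other cases we use two facts from \cite[Sections 2.2 and 5]{BCF}. First, $\|s\cL P_s\|_{\infty\to\infty}\lesssim1$. Second, let $q=2$ or $2<q<p_0$, let $B,B'$ be balls of radius $\sqrt s$, and let $v$ be supported in $B'$. Then
\[
\Big(\aver B|\nabla P_sv|^q\,d\mu\Big)^{1/q}\lesssim s^{-1/2}e^{-c\,d^2(B,B')/s}\Big(\aver{B'}|v|^q\,d\mu\Big)^{1/q}.
\]
This is the Davies--Gaffney estimate interpolated with $(G_{p_0})$. Summing over a covering of $M$ by balls $B'$ with bounded overlap, we get
\begin{equation}\label{local}
\Big(\aver B|\nabla P_sk|^q\,d\mu\Big)^{1/q}\lesssim s^{-1/2}
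\end{equation}
for balls $B$ of radius $\sqrt s$. By covering, \eqref{local} also holds for all larger balls.

We claim that, for every ball $B$ of any radius $\rho$,
\begin{equation}\label{morrey}
\aver B|\nabla P_sk|^2\,d\mu\lesssim\frac1s\Big(1+\frac s{\rho^2}\Big)^\kappa ,
\end{equation}
where $\kappa<1$ is equal to, or arbitrarily close to, $1-\eta$. Only $\rho<\sqrt s$ needs an argument. Under $(DG_{2,\kappa})$, apply that property to $P_sk$ with $R=\sqrt s$, and use \eqref{local} with $q=2$ and the bound $\|\cL P_sk\|_\infty\lesssim1/s$. If instead $\eta=1-\nu/p_0$, then H\"older's inequality, \eqref{VD} and \eqref{local} give \eqref{morrey} with $\kappa=\nu/q$. Here we take $q=2$ if $p_0=2$, and $q$ close to $p_0$ otherwise.

By \eqref{UE} and \eqref{VD}, for $v\ge0$ the value $P_\tau v(x)$ is at most a constant times the supremum of the averages of $v$ over the balls $B(x,\rho)$, $\rho\ge\sqrt\tau$. So Lemma \ref{lem:variance} and \eqref{morrey}, used at the times $s+r\in[s,2s]$, give
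\[
\big(\Omega_t(P_sk)\big)^2\lesssim\Big(\frac ts\Big)^2+\frac1s\int_0^t\Big(\frac s{t-r}\Big)^\kappa dr\lesssim\Big(\frac ts\Big)^{1-\kappa}.
\]
This is $(O_\infty^{1-\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranges}]
For (a), fix $q\in(\max(p,2),2p)$ and apply Theorem \ref{thm:suff} with $\beta=2/q$, as Lemma \ref{lem:interp} permits.

In (b) and (c) we have $\sigma(2)=\sigma(p_0)=1$ by Proposition \ref{prop:G}. If $2p\le p_0$, concavity gives $\sigma(2p)=1$, and Theorem \ref{thm:threshold} allows every $\alpha<2$. If $2p>p_0$, concavity gives
\[
2\sigma(2p)\ge\frac{p_0}p+\Big(2-\frac{p_0}p\Big)\sigma(\infty).
\]
We conclude by Theorem \ref{thm:threshold}, using $\sigma(\infty)\ge0$ for (b) and Proposition \ref{prop:infty} for (c).
\end{proof}

\section{Sharpness via harmonic functions}\label{sec:sharp}

Squares of harmonic functions are a known obstruction to the algebra property on fractals \cite{BST,CR}. We use them here through a duality inequality.

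\subsection{Two lemmas}

\begin{lemma}\label{lem:dual}
On a diffusion space, let $f,\psi\in\cS$ satisfy $\psi\ge0$ and $\psi\,\cL f=0$. If $f^2\in\cA^p_\alpha$, then
\[
2\int_M\psi|\nabla f|^2\,d\mu\le\|f^2\|_{p,\alpha}\|\psi\|_{p',2-\alpha}.
\]
In particular, $A(\alpha,p)$ implies that, for all such pairs,
\begin{equation}\label{obstruction}
\int_M\psi|\nabla f|^2\,d\mu\lesssim\|f\|_\infty\|f\|_{p,\alpha}\|\psi\|_{p',2-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cE(f,f\psi)=\langle\cL f,f\psi\rangle=0$, \eqref{carre} gives $2\int\psi|\nabla f|^2d\mu=-\langle f^2,\cL\psi\rangle$. The function $k=\cL^{1-\alpha/2}\psi$ belongs to $L^1\cap L^\infty$, so $J_\delta k\in\cS$ and
\[
\langle f^2,J_\delta\cL\psi\rangle=\langle f^2,\cL^{\alpha/2}J_\delta k\rangle=\langle\cL^{\alpha/2}(f^2),J_\delta k\rangle .
\]
Let $\delta\to0$ and apply H\"older's inequality.
\end{proof}

We call $u\in\cS$ an \emph{$(R,v)$-bump} if $|u|+R^2|\cL u|\le C\one_E$ for a set $E$ with $|E|\le Cv$. In each example below, the constant $C$ is fixed.

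\begin{lemma}\label{lem:bump}
Let $\beta\in(0,2)$, $q\in(1,\infty)$ and $n>0$.
\begin{itemize}
\item[(i)] An $(R,v)$-bump $u$ satisfies $\|\cL^{\beta/2}u\|_r\lesssim R^{-\beta}v^{1/r}$ for $1\le r\le\infty$.
\item[(ii)] Let $Z\subset\Z$ be finite. For $j\in Z$, let $u_j$ be a $(2^j,2^{jn})$-bump and let $|b_j|\le2^{j(\beta-n/q)}$. Then $\big\|\sum_{j\in Z}b_ju_j\big\|_{q,\beta}\lesssim(\#Z)^{1/q}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), insert $\|u-P_tu\|_r\lesssim\min(1,t/R^2)\,v^{1/r}$ in \eqref{frac}. For (ii), put $g_j=|b_j\cL^{\beta/2}u_j|$ and $g=\sum_{j\in Z}g_j$. By (i), $\|g_j\|_\infty\lesssim2^{-jn/q}$ and $\|g_j\|_1\lesssim2^{jn/q'}$. So there is $C_1$ such that $\sum_{j\ge m}g_j\le C_12^{-mn/q}$ for all $m\in\Z$. Chebyshev's inequality, applied to the remaining terms, gives
\[
|\{g>2C_12^{-mn/q}\}|\lesssim2^{mn/q}\sum_{j\in Z,\ j<m}2^{jn/q'} .
\]
Multiplying by $2^{-mn}$ and summing over $m$, we obtain
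\[
\|g\|_q^q\lesssim\sum_{j\in Z}\sum_{m>j}2^{-(m-j)n/q'}\lesssim\#Z .\qedhere
\]
\end{proof}

From now on, $\chi:\R\to[0,1]$ is a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and $\chi_R=\chi(\cdot/R)$.

\subsection{Weighted lines}\label{sec:line}

Let $w>0$ be even and locally Lipschitz, with $0\le xw'(x)\lesssim w(x)$. We equip $\R$ with $d\mu=w\,dx$ and $\cE(f,f)=\int|f'|^2d\mu$, so that $\cL f=-(wf')'/w$. The function
\[
U(x)=\int_0^x\frac{dy}{w(y)}
\]
is harmonic. We have $|\cL\chi_R|\lesssim R^{-2}$ and $\cL(U\chi_R)=U\cL\chi_R-2\chi_R'/w$. Moreover $R/w(R)\le U(R)$, because $w$ is non-decreasing on $[0,\infty)$. It follows that
\begin{equation}\label{bumps}
\chi_R\quad\text{and}\quad\frac{U\chi_R}{U(2R)}\qquad\text{are $(R,Rw(R))$-bumps.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,(f)]
Let $w=(1+|x|)^{n-1}$ with $n>2$. Hassell and Sikora \cite{HS} proved that $\|f'\|_q\lesssim\|\cL^{1/2}f\|_q$ for $1<q<n$. By analyticity, $(G_q)$ holds for these $q$. So Theorem \ref{thm:ranges}\,(b) gives $A(\alpha,p)$ for $\alpha<n/p$.

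Let $\alpha\ge n/p$. Here $U$ is bounded. Take $\psi=\chi_1$ and $f=K^{-1}\sum_{j=1}^KU\chi_{2^j}$. Then $f=U$ on $[-2,2]$, so $\psi\,\cL f=0$ and the left side of \eqref{obstruction} is a positive constant. On the other hand $\|f\|_\infty\lesssim1$, and $\|f\|_{p,\alpha}\lesssim K^{-1/p'}$ by \eqref{bumps} and Lemma \ref{lem:bump}\,(ii). So \eqref{obstruction} fails for large $K$.
\end{proof}

The same argument proves Example \ref{ex:sum}. On $\R^n\sharp\R^n$ the Riesz transform is bounded on $L^q$ for $1<q<n$ \cite{CCH}. Since both ends are non-parabolic, there is a non-constant bounded harmonic function $U$, and $|\nabla U|\lesssim1/|x|$ on the ends by interior estimates. For large $j$, let $\chi_{2^j}$ equal $\chi(2^{-j}|x|)$ on each end and $1$ on the compact part. Then $U\chi_{2^j}$ is a $(2^j,2^{jn})$-bump, and one takes $\psi=\chi_{2^{j_0}}$ and $f=K^{-1}\sum_{j=j_0+1}^{j_0+K}U\chi_{2^j}$ with $j_0$ large.

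\begin{proof}[Proof of Theorem \ref{thm:sharp}\,(e)]
By Theorem \ref{thm:ranges}\,(a) and Remark \ref{rem:12}, $A(\alpha,p)$ holds on every Dirichlet space for the stated pairs. We construct a weight for which all other pairs fail. It is of size $|x|$, except near a sparse sequence of radii at which it is smaller by a logarithmic factor.

\smallskip\noindent\emph{Step 1: the weight.}
Let
\[
b(y)=\sum_{m\ge4}\big(m-|y-2^m|\big)_+ .
\]
The summands have disjoint supports, contained in $(0,\infty)$. So $y_+-b(y)$ has slopes in $[0,2]$. Let $\ell$ be its convolution with a smooth probability density supported in $[-1,1]$, and put $w(x)=2^{\ell(\log_2|x|)}$, $w(0)=1$. Then $w$ is smooth and even, $0\le xw'\le2w$, and
\begin{equation}\label{weight}
w(2^y)\simeq2^{y-b(y)}\le2^y,\qquad U(2^y)\simeq1+\int_0^y2^{b(z)}dz\simeq y\qquad(y\ge1).
\end{equation}
For the last equivalence, note that the $m$-th summand of $b$ adds $O(2^m)$ to the integral, and adds nothing unless $y\ge2^{m-1}$.

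\smallskip\noindent\emph{Step 2: doubling and \eqref{DUE}.}
Since $w$ is non-decreasing in $|x|$ and $w(2x)\le4w(x)$, we have $V(x,r)\simeq r\,w(|x|+r)$. So \eqref{VD} holds with $\nu=3$. Let $f$ be Lipschitz and vanish at the ends of an interval $I$ of length $l$. For $y\in I$, integrate $f'$ from $y$ to an end of $I$, moving away from the origin. This gives $f(y)^2w(y)\le l\int_I|f'|^2d\mu$, hence $\int_If^2d\mu\le l^2\int_I|f'|^2d\mu$. If $I$ is a component of an open set $E\subset B(x,r)$, doubling gives $V(x,r)\lesssim(r/l)^3|E|$. Summing over the components, we obtain
\[
\int f^2\,d\mu\lesssim r^2\Big(\frac{|E|}{V(x,r)}\Big)^{2/3}\int|f'|^2\,d\mu,\qquad\forall\,f\in C_c^\infty(E).
\]
This is the relative Faber--Krahn inequality. On a complete, connected, non-compact weighted manifold it is equivalent to doubling together with \eqref{DUE} \cite[Theorem 15.21]{Gr}.

\smallskip\noindent\emph{Step 3: failure for $\alpha>2/p$.}
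Take $\psi=\chi_1$ and $f=U\chi_R$ with $R\ge2$. By \eqref{bumps}, \eqref{weight} and Lemma \ref{lem:bump}\,(i), inequality \eqref{obstruction} would give $1\lesssim(\log R)^2R^{2/p-\alpha}$. This is false for large $R$.

\smallskip\noindent\emph{Step 4: failure for $\alpha=2/p$, $p\ne2$.}
Note that $2-\alpha=2/p'$. Let $K=2^m$ with $m\ge4$, and put
\[
R=2^K,\qquad S=2^{2K},\qquad\varphi=\frac1{K-1}\sum_{j=K+1}^{2K-1}\chi_{2^j}.
\]
Then $\varphi=1$ on the support of $\chi_R$, and $\chi_S=1$ on the support of $\varphi$. By \eqref{weight},
\[
w(R)\simeq R/K,\qquad w(S)\simeq S/K,\qquad U(R)\simeq U(2S)\simeq K .
\]
Let $q\in(1,\infty)$. By \eqref{bumps} and the two parts of Lemma \ref{lem:bump}, with $\beta=2/q$ and $n=2$,
\begin{align*}
\|\chi_R\|_{q,2/q}+K^{-1}\|U\chi_S\|_{q,2/q}&\lesssim K^{-1/q},\\
\|\varphi\|_{q,2/q}+K^{-1}\|U\varphi\|_{q,2/q}&\lesssim K^{-1/q'}.
\end{align*}
Assume $A(2/p,p)$, and apply \eqref{obstruction} first to $(f,\psi)=(U\varphi,\chi_R)$ and then to $(f,\psi)=(U\chi_S,\varphi)$. In both cases $\|f\|_\infty\lesssim K$, and the left side is at least $\int_{-R}^R|U'|^2d\mu=2U(R)\simeq K$. We obtain, respectively,
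\[
K\lesssim K\cdot K^{1-1/p'}\cdot K^{-1/p'}=K^{2/p}\qquad\text{and}\qquad K\lesssim K\cdot K^{1-1/p}\cdot K^{-1/p}=K^{2/p'} .
\]
Letting $m\to\infty$ gives $p\le2$ and $p'\le2$, that is, $p=2$.
\end{proof}

\subsection{Cones}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,(g)]
Let $M$ be $\R^n$ with the metric $dr^2+\varrho^2r^2d\theta^2$, where $d\theta^2$ is the metric of the unit sphere and $(n-1)/\varrho^2=\eta(\eta+n-2)$. This is the cone over a sphere with first non-zero eigenvalue $\lambda_1=\eta(\eta+n-2)<n-1$. The metric is comparable to the Euclidean one. Hence $V(x,r)\simeq r^n$, and \eqref{DUE} follows from the Nash inequality.

By a theorem of H.-Q.\ Li \cite{Li} (see also \cite[Theorem 1.1]{HL}), the Riesz transform on $M$ is bounded on $L^q$ for
\[
1<q<\frac n{\frac n2-\sqrt{(\frac{n-2}2)^2+\lambda_1}}=\frac n{1-\eta}.
\]
So $(G_q)$ holds in this range. For $n<q<n/(1-\eta)$, estimate \eqref{local} and Morrey's inequality give the H\"older bound of order $1-n/q$ for $P_sk$. Thus $(H^\eta)$ holds. Theorem \ref{thm:ranges}\,(c), with $p_0\uparrow n/(1-\eta)$, now gives $A(\alpha,p)$ for $\alpha<2\eta+n/p$.

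Let $\alpha\ge2\eta+n/p$. With $\theta_1$ the first coordinate on the unit sphere, the function $U=r^\eta\theta_1$ is harmonic away from the vertex and has locally finite energy. The vertex has zero capacity, so $U$ is weakly harmonic on $M$. Hence $f=U\chi(r)$ belongs to $\cS$, and $\cL f=0$ on $\{r\le1\}$. Put
\[
\psi=\sum_{j=-K}^{-1}2^{j(2-\alpha-n/p')}\chi_{2^j}(r),
\]
which is supported in $\{r\le1\}$. Each $\chi_{2^j}(r)$ is a $(2^j,2^{jn})$-bump, so $\|\psi\|_{p',2-\alpha}\lesssim K^{1/p'}$ by Lemma \ref{lem:bump}\,(ii). By homogeneity, $\int_{r\le2^j}|\nabla U|^2d\mu=c\,2^{j(n-2+2\eta)}$ with $c>0$. Therefore
\[
\int_M\psi|\nabla f|^2\,d\mu\ge c\sum_{j=-K}^{-1}2^{j(2\eta+n/p-\alpha)}\ge cK .
\]
Letting $K\to\infty$ in Lemma \ref{lem:dual}, we see that $f^2\notin\cA^p_\alpha$, although $f\in\cA^p_\alpha$.
\end{proof}

\section{Chain rule}\label{sec:chain}

The chain rule of \cite{BCF} for $C^2$ nonlinearities extends to all the ranges above, because it follows from $A(\alpha,p)$ alone.

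\begin{theorem}
Consider a Dirichlet space satisfying $A(\alpha,p)$, and let $F\in C^2(\R)$ with $F(0)=0$. If $f\in\cA^p_\alpha$, then $F(f)\in\cA^p_\alpha$ and
\[
\big\|\cL^{\alpha/2}F(f)-F'(f)\,\cL^{\alpha/2}f\big\|_p\lesssim C_F\,\|f\|_\infty\|f\|_{p,\alpha},\qquad C_F=\sup_{|u|\le\|f\|_\infty}|F''(u)| .
\]
\end{theorem}

\begin{proof}
Since $F(0)=0$, we have $F(f)\in L^\infty_0$. Integrating Taylor's formula against $\pi_t(x,dy)$ gives
\[
\big|(I-P_t)F(f)-F'(f)(I-P_t)f\big|\le\tfrac12C_F(\Omega_tf)^2 .
\]
By \eqref{Qbound}, $\cQ_\alpha f\in L^p$. So, by dominated convergence, $\Lambda_\eps F(f)-F'(f)\Lambda_\eps f$ converges in $L^p$ to a function bounded in modulus by $\frac12C_F\cQ_\alpha f$. The result follows from Lemma \ref{lem:frac} and \eqref{Qbound}.
\end{proof}

\end{document}
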